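\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\ot}{\tilde o}

\begin{document}
\title[Cross diffusion causing blow up]{Cross diffusion causing blow up in the
three-dimensional Keller-Segel model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The parabolic-parabolic Keller-Segel model with cell diffusion $\Delta\rho^m$
and an additional term $\delta\Delta\rho^n$ in the signal equation is studied in
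three space dimensions. This term was introduced to prevent blow up, and it
yields global weak solutions. We prove that, for large $n$, it creates
singularities of its own. At one point and in finite time, the chemical
concentration becomes infinite, while the cell density stays bounded and becomes
discontinuous. For linear and fast cell diffusion, this happens for smooth
positive data, in every smooth bounded domain, and for arbitrarily small
$\delta$. In a ball, it also happens for all sufficiently large exponents covered
by the existence theorem of Carrillo, Hittmeir, and J\"ungel. Thus, their
$L^\infty$ bound for the parabolic-elliptic system fails for the fully parabolic
system. The singularity is a self-similar collapse of a cavity.
\end{abstract}

\maketitle

\section{Introduction}

In the chemotaxis model of Keller and Segel \cite{KeSe70}, cells of density
$\rho$ drift up the gradient of a chemical of concentration $c$, which they
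secrete themselves. In three dimensions, the solutions may blow up in finite time
for any mass \cite{Win13}. Many modifications have been designed to exclude this
behavior. We are concerned with the one that adds a cross-diffusion term to the
second equation:
\begin{align}
  \pa_t\rho &= \diver(\na\rho^m-\rho\na c), \label{1.rho}\\
  \alpha\pa_t c &= \Delta c+\delta\Delta\rho^n+\rho-c
  \quad\mbox{in }\Omega,\ t>0, \label{1.c}
\end{align}
with the boundary and initial conditions
\begin{equation}\label{1.bc}
  (\na\rho^m-\rho\na c)\cdot\nu=\na(c+\delta\rho^n)\cdot\nu=0
  \ \mbox{ on }\pa\Omega,\qquad (\rho,c)(\cdot,0)=(\rho_0,c_0).
\end{equation}

Let us recall what is known. Hittmeir and J\"ungel \cite{HiJu11} proposed the
model with $m=n=1$ and obtained global weak solutions in two dimensions for every
$\delta>0$. Carrillo, Hittmeir, and J\"ungel \cite{CHJ12} introduced the nonlinear
terms. In three dimensions, their Theorem 1 gives a global weak solution for all
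$\alpha\ge0$, $\delta>0$, $0\le\rho_0\in L^n(\Omega)$, and $c_0\in L^2(\Omega)$,
provided that
\begin{equation}\label{1.adm}
  m>0,\quad n>1,\quad |m-n|\le1,\quad m+\tfrac53n>3.
\end{equation}
Both results rest on an entropy, which for $n>1$ equals
$\int_\Omega(\rho^n/(n-1)+\alpha c^2/(2\delta))dx$. A finite-volume scheme was
analyzed in \cite{BeJu14}, and the limit $\delta\to0$ in \cite{JLW20}.

The entropy gives no pointwise control. For $\alpha=0$, the cross diffusion can be
removed by a change of unknowns, and $\rho$ and $c$ remain bounded on finite time
intervals \cite{CHJ12}. For $\alpha>0$, these works leave open whether solutions
remain bounded and whether classical solutions are global. The general theory of
cross-diffusion systems with an entropy provides partial regularity only
\cite{BRZ22}. The one hint in the negative direction seems to be the observation
in \cite[Section 6]{CHJ12} that simulations become difficult for large $n$.

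We show that both questions have a negative answer in three dimensions. Our
solutions behave as follows near a point $(x_0,T)$: there are a number $\lambda>0$
and a continuous function $R\ge0$ with $R(0)<R(\infty)<\infty$ such that
\begin{equation}\label{1.asy}
  c(x,t)=\lambda\log\frac{1}{\sqrt{|x-x_0|^2+T-t}}+O(1),\qquad
  \rho(x,t)=R\Big(\frac{|x-x_0|}{\sqrt{T-t}}\Big)+o(1)
\end{equation}
as $(x,t)\to(x_0,T)$, $t<T$. In particular, $c$ is unbounded and $\rho$ has no
limit at $(x_0,T)$. The first theorem concerns linear and fast cell diffusion.

\begin{theorem}[Blow up of classical solutions]\label{thm.I}
For every $A\ge1$, there exists $n_0$ with the following property. Let
$n\ge n_0$, $0<m\le1$, and $\alpha,\delta\in(0,A]$. Let $\Omega\subset\R^3$ be a
smooth bounded domain and $x_0\in\Omega$. Then there are $T>0$ and smooth positive
initial data, of arbitrarily small mass, such that the classical solution to
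\eqref{1.rho}-\eqref{1.bc} exists on $[0,T)$ and satisfies \eqref{1.asy}.
\end{theorem}

The number $n_0$ does not deteriorate as $\delta\to0$ or $\alpha\to0$. The second
theorem covers all pairs $(m,n)$ in \eqref{1.adm} with large $n$.

\begin{theorem}[Unbounded weak solutions]\label{thm.II}
For every $A\ge1$, there exists $n_0$ with the following property. Let
$n\ge n_0$, $|m-n|\le1$, and $\alpha,\delta\in[1/A,A]$. Let $\Omega\subset\R^3$ be
a ball with center $x_0$. Then there are $T>0$ and radial initial data
$\rho_0\ge0$, $c_0>0$, of arbitrarily small mass and with $\rho_0^{m-1}$ and $c_0$
Lipschitz continuous, such that \eqref{1.rho}-\eqref{1.bc} has a global weak
solution satisfying \eqref{1.asy}. For $t<T$, this solution is continuous, and
$\{\rho(\cdot,t)=0\}$ is a ball of radius $(k+o(1))\sqrt{T-t}$ for some $k>0$.
\end{theorem}

These singularities are caused by the cross diffusion. If $\delta=0$, a bound for
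$\rho$ implies bounds for $c$ and $\na c$ by the regularity theory of the heat
equation. Moreover, for $\delta=0$ and the exponents $m$ of Theorem \ref{thm.II},
global bounded weak solutions exist for all data of this kind \cite{ISY14}.

\begin{remark}\rm
The density stays bounded in our examples, and we do not know whether it can
become unbounded. We have not computed $n_0$, and small exponents such as $m=n=1$
are not covered. Theorem \ref{thm.II} makes no claim about uniqueness of weak
solutions. Remark \ref{rem.2d} shows that no radial profile of our type exists in
two dimensions. \qed
\end{remark}

The mechanism is the following. For large $n$, the cells behave like an almost
incompressible fluid with pressure $\rho^n$. Suppose that this fluid closes a
cavity. At the edge of the cavity, $\Delta\rho^n$ is a strong source of the
chemical. Hence, $c$ increases, its gradient attracts more cells, and the pressure
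is maintained while the cavity shrinks to a point. We prove that this balance is
realized by an exact self-similar solution to \eqref{1.rho}-\eqref{1.c} without the
terms $\rho-c$. For this, we integrate the profile equations from infinity towards
the origin. Two fluxes have to vanish at the origin, and two parameters are
available. For large $n$, the signs of the fluxes can be determined on the sides
of a parameter rectangle, and the Poincar\'e-Miranda theorem applies.

Two difficulties arise when the terms $\rho-c$ and the boundary conditions are
restored. First, we know nothing about the spectrum of the profile. A compactness
argument shows that only finitely many modes need to be removed, and this suffices
because the initial data are at our disposal. Second, in Theorem \ref{thm.II}, the
profile has a free boundary. We fix it by a change of variables and use that the
linearized system is triangular there.

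Several ideas come from other contexts. Backward self-similar singularities of
parabolic systems were constructed in \cite{StJo95,PlSv03,Moo17}, for equations
unrelated to \eqref{1.rho}-\eqref{1.c}. Self-similar hole filling for the
porous-medium equation is due to Aronson and Graveleau \cite{ArGr93}; there, the
density remains continuous. A large exponent and a degree argument also produce
the blow-up profile for a Schr\"odinger equation in \cite{OAI26}. The use of
nonexceptional weights goes back to Kondrat'ev \cite{Kon67}, and our treatment of
the free boundary is in the spirit of Angenent \cite{Ang88}.

Section \ref{sec.aux} contains a reformulation of the system and the linear results
that we quote. The profiles are constructed in Section \ref{sec.prof}, and the
linearized system is solved in Section \ref{sec.lin}. Theorems \ref{thm.I} and
\ref{thm.II} are proved in Section \ref{sec.blow}.


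\section{Auxiliary results}\label{sec.aux}

Let $x_0=0$. We take $(t-T)/\alpha$ as the new time and
$((\alpha\delta)^{1/n}\rho,\alpha c)$ as the new unknowns. The equations become
\begin{equation}\label{2.sys}
  \pa_t\rho=\diver\big(\rho\na(h(\rho)-c)\big),\qquad
  \pa_tc=\Delta(c+\rho^n)+\kappa\rho-c,\qquad t<0,
\end{equation}
where $\kappa>0$ is a constant and
$$
  \rho h'(\rho)=D(\rho):=D_0\rho^{m-1},\qquad
  D_0=m\alpha(\alpha\delta)^{(1-m)/n}.
$$
After enlarging $A$, the hypotheses of the two theorems imply, respectively,
$$
  \mbox{(I)}\quad 0<m\le1,\ \ 0<D_0\le A;\qquad\qquad
  \mbox{(II)}\quad |m-n|\le1,\ \ 1/A\le n/D_0\le A.
$$
We normalize $h(1)=0$ in case (I) and $h(0)=0$ in case (II), and we set
$$
  P(\rho)=n\rho^n,\qquad \omega=h(\rho)+\rho^n,\qquad v=c+\rho^n.
$$
Then $\rho\,\omega'(\rho)=D+P$. We write $\rho=\varrho(\omega)$,
$\rho^n=W(\omega)$, and $D+P=\cD(\omega)$. For $U=(\omega,v)$, system
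\eqref{2.sys} reads
\begin{equation}\label{2.U}
\begin{aligned}
  \pa_t\omega&=\cD(\omega)\Delta(\omega-v)+\na\omega\cdot\na(\omega-v)
  \quad\mbox{in }\{\rho>0\},\\
  \pa_t(v-W(\omega))&=\Delta v+\big[\kappa\varrho(\omega)+W(\omega)-v\big].
\end{aligned}
\end{equation}
We call the terms in square brackets the reaction terms. When \eqref{2.U} is solved
for $\pa_tU$ in $\{\rho>0\}$, its second-order part is $\sA\Delta U$, where
$$
  \sA=\begin{pmatrix}D+P&-D-P\\ P&1-P\end{pmatrix},\qquad
  \operatorname{tr}\sA=D+1,\quad\det\sA=D+P.
$$
Hence, the eigenvalues of $\sA$ have positive real parts.

\begin{lemma}\label{lem.nem}
In case (II), let $\Phi$ be one of the functions $\cD(\omega)/\omega$, $W'$, $W$,
$\varrho$. Then $(\omega\pa_\omega)^k\Phi$ is continuous on $[0,\infty)$ for all
$k\ge0$. Moreover, $\cD(\omega)/\omega\to m-1$ as $\omega\to0$.
\end{lemma}

\begin{proof}
Let $s=\rho^{n+1-m}$. Then $\cD/\omega=(D_0+ns)/(D_0/(m-1)+s)$ and
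$W'=ns/(D_0+ns)$ are smooth functions of $s\ge0$. The claim follows from
$\omega\pa_\omega=(\omega/\cD)\rho\pa_\rho$ and $0\le n+1-m$.
\end{proof}

We use three known results. Here, $C^{a,a/2}$ denotes the parabolic H\"older space.

\smallskip
\noindent(a) Consider $\pa_tu-\sA(x,t)\Delta u+b\cdot\na u+b_0u=F$ with coefficients
in $C^{1/2,1/4}$, where the eigenvalues of $\sA$ stay in a compact subset of
$\{\operatorname{Re}z>0\}$. For $F\in C^{1/2,1/4}$ and zero initial data, the Cauchy
problem and the Neumann problem in a smooth bounded domain have unique solutions in
$C^{5/2,5/4}$, bounded in terms of $F$, uniformly for time intervals of bounded
length. The interior $L^p$ and Schauder estimates hold, with the $L^2$ norm of $u$
on the right-hand side, and the fundamental solution has Gaussian bounds; see
\cite[Chapter VII]{LSU68} and \cite{Eid69}. The complementing condition for the
Neumann problem is verified by triangularizing $\sA$.

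\smallskip
\noindent(b) Let $B:X_1\to X$ be an operator in a Banach space $X$ such that
$\zeta-B$ is invertible and $|\zeta|\|u\|_X+\|u\|_{X_1}\le C\|(\zeta-B)u\|_X$ for
all $\zeta$ with large real part. If $F\in C^{1/4}([0,1];X)$ and $F(0)=0$, then
$u'=Bu+F$, $u(0)=0$, has a unique solution in $C^{5/4}(X)\cap C^{1/4}(X_1)$,
bounded in terms of $F$ \cite[Proposition 2.1.11, Theorem 4.3.1]{Lun95}.

\smallskip
\noindent(c) For $a,b>0$, the operator $axg''+bg'$, defined on functions which are
$C^1$ up to $x=0$ and satisfy $xg''\to0$ as $x\to0$, generates a bounded analytic
semigroup on $C([0,\infty])$ \cite[Section 4]{AlMa13}. If $axg''+bg'=G$, then
$g'=a^{-1}x^{-b/a}\int_0^xs^{b/a-1}G\,ds$. Therefore, for
$\operatorname{Re}\zeta\ge1$,
\begin{equation}\label{2.deg}
  |\zeta|\|g\|_\infty+\|g'\|_\infty+\|xg''\|_\infty
  \le C\|\zeta g-axg''-bg'\|_\infty.
\end{equation}


\section{Self-similar profiles}\label{sec.prof}

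We introduce the variables $\tau=-\frac12\log(-2t)$ and $y=e^\tau|x|$. The functions
$\rho=R(y)$, $v=V(y)+\lambda\tau$ solve \eqref{2.U} without reaction terms if, with
$\bar\omega=\omega(R)$,
\begin{equation}\label{3.prof}
  y^3R'=\big(y^2R(\bar\omega-V)'\big)',\qquad
  \lambda y^2+y^3(V-R^n)'=(y^2V')'.
\end{equation}

\begin{proposition}\label{prop.prof}
Assume (I) or (II), and let $n\ge n_0(A)$. Then \eqref{3.prof} has a solution with
$\lambda>0$, $R$ continuous, $0\le R(0)<R_\infty:=R(\infty)<\infty$, and
\begin{equation}\label{3.tail}
  |R'|+|V'+\lambda/y|=O(y^{-3})\quad\mbox{as }y\to\infty.
\end{equation}
In case (I), $R>0$, and $R$ and $V$ are smooth radial functions on $\R^3$. In case
(II), there is $y_0>0$ such that $R=0$ on $[0,y_0]$, $R>0$ on $(y_0,\infty)$, and
$$
  \bar\omega\in C^2([y_0,\infty)),\qquad\bar\omega'(y_0)>0,\qquad
  (\bar\omega-V)'(y_0+)=y_0.
$$
Furthermore, $V\in C^1([0,\infty))$, $V'(0)=0$, and $V$ is $C^2$ on $[0,y_0]$ and on
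$[y_0,\infty)$.
\end{proposition}

Where $R>0$, we use the unknowns $r=\log R$, $j=y^2(\bar\omega-V)'$, and $K=y^2V'$.
With $D=D(R)$ and $P=P(R)$, system \eqref{3.prof} is equivalent to
\begin{equation}\label{3.ode}
  r'=\frac{j+K}{y^2(D+P)},\qquad j'=(y^3-j)r',\qquad
  K'=\lambda y^2+y\,\frac{DK-Pj}{D+P}.
\end{equation}
For $p=j-\lambda y$ and $q=K+\lambda y$, we obtain
\begin{equation}\label{3.pq}
  p'=\Big(y-\frac{j}{y^2}\Big)\frac{p+q}{D+P}-\lambda,\qquad
  q'=\lambda+y\,\frac{Dq-Pp}{D+P}.
\end{equation}

The free parameters are $\theta\in[\frac12,2]$ and $\ell\in[1,\log n]$. It will turn
out that $\ell$ is the approximate radius of the cavity. We set $Q=\theta\ell^3$,
$\sigma=n\theta\ell^2$, and define $R_\infty$, $B$, and $\lambda$ by
\begin{align*}
  \mbox{(I)}\qquad& P(R_\infty)=\sigma^2, && B=\sigma, &&
  \lambda=2Q/\sqrt{\pi\sigma},\\
  \mbox{(II)}\qquad& D(R_\infty)=\sigma, && B=n/D_0, &&
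  \lambda=Q\sqrt{2/(\pi\sigma)}.
\end{align*}
Finally, let $\Lambda=(1+B)Q/\ell$ and $y_1=\eps\sqrt\sigma$, where $\eps\in(0,1)$ is
a small number which will depend on $A$ only.

In this section, the constants in $O(\cdot)$ and $\lesssim$ depend only on $A$,
unless stated otherwise. The symbol $o(1)$ refers to $n\to\infty$ for fixed $A$ and
$\eps$, uniformly in all other parameters, and $\ot$ denotes any quantity of the form
$O(\eps)+o(1)$. The definitions imply that
$$
  R_\infty=1+O\Big(\frac{\log n}{n}\Big),\quad
  \omega(R_\infty)=(1+o(1))\Lambda,\quad
  n^{-1/2}\lesssim\lambda=o(1),\quad \lambda y_1=O(\eps)Q.
$$

\subsection{The exterior region}

\begin{lemma}\label{lem.ext}
Let $n$ be large and $L\ge n$. There is a solution to \eqref{3.ode} on $[y_1,L]$ with
$R(L)=R_\infty$, depending continuously on $(\theta,\ell)$, such that
$R^n=(1+o(1))R_\infty^n$ and
\begin{equation}\label{3.data}
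  j(y_1)=(1+\ot)Q,\qquad K(y_1)=(1+\ot)BQ.
\end{equation}
Moreover, $|p|+|q|\le C/y$ and $|r'|\le C/y^3$, where $C$ may depend on $n$ but not on
$L$.
\end{lemma}

\begin{proof}
We prescribe data at $y=L$ and solve towards smaller $y$. In each case, we assume some
bounds on an interval ending at $L$ and improve them, which shows that they hold on
$[y_1,L]$.

{\em Case (I).} Let $y=\sqrt\sigma z$, $p=\lambda\sqrt\sigma a$,
$q=\lambda\sigma^{3/2}b$, and $\phi=(\sigma a+\sigma^2b)/(D+P)$. Then $z\ge\eps$ and
\begin{equation}\label{3.ab}
  a_z=\Big(z-\frac{\lambda(a+z)}{\sigma z^2}\Big)\phi-1,\quad
  b_z=\frac1\sigma-z\frac{Pa-\sigma Db}{D+P},\quad
  (\log P)_z=\frac{n\lambda}{\sigma}\frac{\phi}{z^2}.
\end{equation}
Notice that $n\lambda/\sigma=o(1)$. We introduce
$$
  \tilde a=a-\frac{D+1}{\sigma z},\qquad\tilde b=b-\frac{P-1}{\sigma^2z},\qquad
  E^2=\frac{P}{\sigma^2}\tilde a^2+\tilde b^2,
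$$
and prescribe $\tilde a=\tilde b=0$ at $y=L$. Assume that $|P/\sigma^2-1|\le1/10$ and
$E\le3/z$. Then $D\lesssim1$ and $\phi=O(1/z)$. Hence, $(\log P)_z=o(1)z^{-3}$ and
$P/\sigma^2=1+o(1)$. Equations \eqref{3.ab} become
$$
  \tilde a_z=z\frac{\sigma\tilde a+\sigma^2\tilde b}{D+P}+\frac{o(1)}{z^2},\qquad
  \tilde b_z=-z\frac{P\tilde a-\sigma D\tilde b}{D+P}+\frac{1+o(1)}{z^2}.
$$
The mixed terms cancel in the derivative of $E^2$:
$$
  \frac12(E^2)_z\ge z\,\frac{P\tilde a^2/\sigma+\sigma D\tilde b^2}{D+P}
  -\frac{2E}{z^2}\ge-\frac{2E}{z^2}.
$$
Thus $E\le2/z$, and both bounds are improved.

Along any sequence of parameters with $n\to\infty$, we have $L/\sqrt\sigma\to\infty$.
By the above bounds, a subsequence of $b+ia$ converges locally uniformly on
$[\eps,\infty)$ to a solution to $\Psi_z=iz\Psi-i$ that vanishes at infinity. The
solutions to the homogeneous equation have constant modulus. Therefore,
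$$
  \Psi(z)=ie^{iz^2/2}\int_z^\infty e^{-is^2/2}ds,\qquad
  \Psi(\eps)=\frac{\sqrt\pi}{2}(1+i)+O(\eps).
$$
Since $\lambda\sqrt{\pi\sigma}/2=Q$, this gives \eqref{3.data}.

{\em Case (II).} Let $\beta=P/D=BR^{n+1-m}$ and $u=q-\beta p$. By \eqref{3.pq},
\begin{equation}\label{3.pu}
  p'=\frac{yp}{D}-\lambda+\frac{yu}{D+P}-jr',\qquad
  u'=\frac{yu}{1+\beta}+\lambda-(\beta p)'.
\end{equation}
We prescribe $p=u=0$ at $y=L$ and assume that $|D/\sigma-1|\le1/10$,
$|p|\le3\lambda\sigma/y$, and $|u|\le31A^2\lambda/y$. Then $r'=O(\lambda y^{-3})$ and
$n\int|r'|dy\lesssim n\lambda/y_1^2=o(1)$. Hence, $D/\sigma=1+o(1)$ and
$\beta=(1+o(1))B$. The last two terms in the equation for $p$ are $o(\lambda)$, so that
$$
  p(y)=(1+o(1))\lambda\int_y^L
  \exp\Big(-(1+o(1))\frac{s^2-y^2}{2\sigma}\Big)ds.
$$
It follows that $|p|\le2\lambda\sigma/y$, $|p'|\le4\lambda$, and
$|\lambda-(\beta p)'|\le10A\lambda$. Since $1+\beta\le3A$, the equation for $u$ yields
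$|u|\le30A^2\lambda/y$. All bounds are improved. Finally,
$p(y_1)=(1+\ot)\lambda\sqrt{\pi\sigma/2}=(1+\ot)Q$ and $K=\beta p+u-\lambda y$, which
proves \eqref{3.data}.
\end{proof}

\subsection{The edge of the cavity}

Let $M=R(y^3-j)/3$. The second equation in \eqref{3.ode} states that $M'=y^2R$. For
$y\le y_1$, we continue the solution by the truncated system
\begin{equation}\label{3.trunc}
  M'=y^2R,\qquad\bar\omega'=\frac{(\hat\jmath+K)_+}{y^2},\qquad
  K'=\lambda y^2+yK-y^3(R^n)',
\end{equation}
where $j=y^3-3M/R$ and $\hat\jmath=\min\{j_+,4y^3\}$. It agrees with \eqref{3.ode}
whenever $0\le j\le4y^3$ and $K\ge0$. The function $R$ is nondecreasing, and
\begin{equation}\label{3.J}
  J:=Rj=y^3R-3M\quad\mbox{satisfies}\quad J'=y^3R'\ge0.
\end{equation}
We denote by $y_0$ the first point, coming from $y_1$, at which $h(R)=-\sqrt n$ in case
(I) or $R=0$ in case (II). In case (I), the monotonicity of $D$ gives
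\begin{equation}\label{3.small}
  \sqrt n\le D(R)\log\frac1R\le\frac AR\log\frac1R\quad\mbox{at }y=y_0.
\end{equation}
Thus, $R(y_0)=o(1)$ in both cases.

\begin{lemma}\label{lem.front}
Let $\eps$ be small and $n$ be large. Then $y_0$ exists, and
$$
  y_0=(1+\ot)\ell,\qquad K=(1+\ot)BQ\ \mbox{ on }[y_0,y_1],\qquad
  \int_{y_0}^{y_1}y^3R'dy=(1+\ot)\ell^3.
$$
\end{lemma}

\begin{proof}
We work on the maximal interval ending at $y_1$ on which $y_0$ has not been reached,
$y>0.9\ell$, and $\frac12<K/(BQ)<2$. The estimates below improve the last two
conditions, so that this interval ends at $y_0$.

{\em Step 1: Estimate of $j$.} As long as $R\ge\frac12$, \eqref{3.J} gives
$\hat\jmath\le4Q$ and hence $\bar\omega'\le4\Lambda\ell/y^2$. For $y\ge16\ell$, it
follows that $\bar\omega\ge\Lambda/2$, and therefore $R=1+o(1)$ and
$D+P\gtrsim n\Lambda$. Consequently, $R'\lesssim\ell/(ny^2)$ there, and
\begin{equation}\label{3.far}
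  \int_{16\ell}^{y_1}y^3R'dy\lesssim\frac{\ell y_1^2}{n}=\eps^2Q.
\end{equation}
Since $\hat\jmath\le4y^3$, we have $\hat\jmath\lesssim Q$ on the whole interval. Let $y_*$
be the point at which $R^n=1/n$. For $y\ge y_*$, we have $R=1+O(n^{-1}\log n)$, so that
\begin{equation}\label{3.mid}
  \int_y^{y_1}s^3R'ds=\ot\,Q,\qquad j(y)=(1+\ot)Q.
\end{equation}
As $4(0.9\ell)^3>2.9\ell^3$, it follows that $\hat\jmath=j$ for $y\ge y_*$.

{\em Step 2: Case (I).} The last equation in \eqref{3.ode} holds with $\hat\jmath$ in
place of $j$, and $yDK/(D+P)\le y^3Dr'$. Thus,
$$
  |K'|\le\lambda y^2+y\hat\jmath+y^3h(R)'.
$$
The first two terms have integrals $O(\eps^2)\sigma Q$. For the third one, we use
$h(R)'\lesssim R'$ and \eqref{3.far} if $y\ge16\ell$, and the fact that $h(R)$ varies by at
most $\sqrt n+1$ if $y\le16\ell$. Its integral is $O(Q+\ell^3\sqrt n)=o(1)\sigma Q$. Hence,
$K=(1+\ot)BQ$. Since $\hat\jmath=o(1)BQ$, we obtain
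\begin{equation}\label{3.slope}
  \bar\omega'=(1+\ot)\frac{\Lambda\ell}{y^2},\qquad\bar\omega(y_1)=(1+o(1))\Lambda.
\end{equation}
The values of $\omega$ that define $y_*$ and $y_0$ are $o(\Lambda)$, because
$\Lambda\gtrsim n$. Therefore, both points are reached and equal $(1+\ot)\ell$.

{\em Step 3: Case (II).} For $y\ge y_*$, we have
$q'=\lambda+y(q-\beta p)/(1+\beta)$ and $\beta p=(1+\ot)BQ$. By variation of constants,
$q(y)$ is a weighted mean of $q(y_1)$ and of values of $\beta p$, up to an error of at most
$\lambda y_1$. Hence, $K=(1+\ot)BQ$, and \eqref{3.slope} holds for $y\ge y_*$. As
$\omega=O(1/n)$ at $R^n=1/n$, this shows that $y_*=(1+\ot)\ell$. For $y\le y_*$, we have
$\bar\omega'\gtrsim\ell$ and $|K'|\lesssim\ell^4$. Thus, $\bar\omega$ reaches zero within a
distance $O(1/(n\ell))$, on which $K$ changes by $O(\ell^3/n)$.

In both cases, $R$ increases from $o(1)$ to $1+o(1)$ on $[y_0,y_*]$, where
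$y=(1+\ot)\ell$. Together with \eqref{3.mid}, this gives the last claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop.prof}}

We fix $\eps$ and then $n_0$ such that all quantities $\ot$ are smaller than $1/20$.

{\em Step 1: Continuation to the origin.} In case (I), we keep solving \eqref{3.trunc}.
The ratio $P/D$ increases with $R$, and \eqref{3.small} shows that $P/D\le2^{-n}$ for
$y\le y_0$. In case (II), we set $R=0$ for $y\le y_0$ and use the equations for $M$ and $K$
only. In both cases,
\begin{equation}\label{3.hole}
  0\le y^2(R^n)'\le2^{-n}(4y^3+K_+)\quad\mbox{on }(0,y_0).
\end{equation}
Hence, $M'$ and $K'$ are bounded. In case (I), $R$ stays positive on $(0,y_0]$, since
$D\ge D_0$ there. Thus, the limits $M(0)$ and $K(0)$ exist.

These limits depend continuously on $(\theta,\ell)$ and on the data at $y_1$. Indeed,
\eqref{3.trunc} is locally Lipschitz continuous for $y>0$, $R>0$. Moreover, $M'$ and $K'$
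are uniformly bounded near $y=0$ and, in case (II), near $y_0$, where $\bar\omega'$ is
uniformly positive.

{\em Step 2: Signs of the fluxes.} By \eqref{3.J} and Lemma \ref{lem.front},
$$
  -3M(0)=J(y_1)-\int_0^{y_1}y^3R'dy=(\theta-1+\ot)\ell^3,
$$
since the integral over $(0,y_0)$ is at most $y_0^3R(y_0)$. Therefore, $M(0)>0$ for
$\theta=\frac12$ and $M(0)<0$ for $\theta=2$.

Let $\ell=1$. The inequality $K'\le\lambda y^2+yK$ gives
$$
  K(0)\ge K(y_0)e^{-y_0^2/2}-\lambda\sqrt{\pi/2}>0,
$$
because $K(y_0)\gtrsim1$ and $\lambda=o(1)$. For any $\ell$, \eqref{3.hole},
$y_0\le2\log n$, and $\lambda\gtrsim n^{-1/2}$ imply that
\begin{equation}\label{3.pos}
  K'\ge\tfrac12(\lambda y^2+yK)\quad\mbox{at all points of }(0,y_0)\mbox{ where }K\ge0.
\end{equation}
If $\ell=\log n$ and $K(0)\ge0$, it follows that
$K(y_0)\gtrsim\lambda e^{y_0^2/4}\gtrsim n^{-1/2}e^{(\log n)^2/5}$. This contradicts
$K(y_0)\le2BQ\le n^2$. Hence, $K(0)<0$ for $\ell=\log n$.

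By the Poincar\'e-Miranda theorem, there is a pair $(\theta,\ell)$ with $M(0)=K(0)=0$.

{\em Step 3: The limit $L\to\infty$.} Let $n$ be fixed. By Lemma \ref{lem.ext}, the pairs
$(\theta,\ell)$ and the solutions on $[y_1,L]$ converge locally uniformly along a sequence
$L\to\infty$. The limit solves \eqref{3.ode} on $[y_1,\infty)$ and satisfies
\eqref{3.tail} and $R(\infty)=R_\infty$. By Step 1, its continuation still has
$M(0)=K(0)=0$.

{\em Step 4: Removal of the truncation and regularity.} Since $M(0)=0$ and $R$ is
nondecreasing on $(0,y_1]$, we have $0\le3M\le y^3R$ there, that is, $0\le j\le y^3$.
Furthermore, $K\ge0$ by \eqref{3.pos} and Lemma \ref{lem.front}. Thus, the truncations are
inactive. Defining $V$ by $V'=K/y^2$, we obtain a solution to \eqref{3.prof} with
$R(0)\le R(y_0)<R_\infty$. Near the origin, $K=O(y^3)$.

In case (I), it follows that $r'=O(y)$, so that $R(0)>0$. Hence, $(R,V)$ is a Lipschitz
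solution to a nondegenerate elliptic system near $0\in\R^3$, and it is smooth.

In case (II), let $N=M/R$. Then $0\le N\le y^2(y-y_0)$, so that $j(y_0+)=y_0^3$ and
$\bar\omega'(y_0)>0$. Lemma \ref{lem.nem} gives $(y-y_0)r'\to1/(m-1)$ as $y\searrow y_0$.
The equation $N'=y^2-Nr'$ then shows that $N/(y-y_0)$, and hence $N'$, has a limit at $y_0$.
Since $(R^n)'=W'(\bar\omega)\bar\omega'$ is continuous on $[y_0,\infty)$, both $j$ and $K$
belong to $C^1([y_0,\infty))$. This finishes the proof. \qed

\begin{remark}\rm\label{rem.2d}
In two dimensions, the analogous unknowns are $p=y(\bar\omega-V)'-\lambda$ and
$q=yV'+\lambda$. If \eqref{3.tail} holds and $R_\infty>0$, they solve the homogeneous system
$$
  \binom{p}{q}'=y\left(\frac{1}{D+P}\begin{pmatrix}1&1\\-P&D\end{pmatrix}\bigg|_{R=R_\infty}
  +o(1)\right)\binom pq\quad\mbox{as }y\to\infty.
$$
The eigenvalues of this matrix have positive real parts, so that a bounded solution vanishes.
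Then $R\equiv R_\infty$ and $V'=-\lambda/y$ for all $y>0$, and regularity at the origin forces
$\lambda=0$. \qed
\end{remark}


\section{The linearized system}\label{sec.lin}

From now on, the parameters and the profile are fixed, and constants may depend on them. Let
$\bar U=(\bar\omega(y),V(y)+\lambda\tau)$. We choose a symmetric matrix $\sS>0$ and a number
$Y\ge y_0+2$ such that $\sS\sA+\sA^\top\sS\ge I$ along the profile for $y\ge Y$. This is
possible since $\sA$ converges as $y\to\infty$ to a matrix whose eigenvalues have positive real
parts. Let $\psi(y)$ be smooth with $\psi=0$ for $y\le Y$ and $\psi=1$ for $y\ge Y+1$.

Let $\vartheta>0$ be smooth and nondecreasing, constant on $[0,Y+2]$, and equal to $y$ for
large $y$. The function $d=e^{-\tau}\vartheta(y)$ is comparable to $(|x|^2-t)^{1/2}$ and depends
only on $t$ for $y\le Y+2$. We set $S_su(x,t)=u(sx,s^2t)$.

By \eqref{3.tail}, $|\na\bar U|\lesssim1/d$ and $|\pa_t\bar U|\lesssim1/d^2$ for $y\ge Y-1$.
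The interior estimates in (a) show that $\bar U$ is smooth up to $t=0$ for $x\neq0$. By scaling,
its derivatives of parabolic order $k\ge1$ are $O(d^{-k})$ for $y\ge Y$.

\subsection{Function spaces}

We first define spaces $\cX$ of perturbations $u=(g,f)$ and $\cY$ of right-hand sides on the shell
$\{1<d<2\}\subset\R^3\times(-\infty,0)$. In case (I), we take $\cX=C^{5/2,5/4}$ and
$\cY=C^{1/2,1/4}$, and we write $\bar U\oplus u=\bar U+u$.

In case (II), all functions are radial, and their first components are defined for $y\ge y_0$ only.
Let $X$ consist of the pairs $(g,f)$ such that $g$ is continuous on $[y_0,Y+2]$ and $f$ is continuous
on $[0,Y+2]$ except for a jump at $y_0$. Let $X_1$ consist of the pairs such that $g$ and $f$ are
$C^1$, $f'(0)=0$, $((y-y_0)g'',f'')\in X$, and $(y-y_0)g''\to0$ as $y\to y_0$. These spaces carry the
natural supremum norms. We set
$$
  \|u\|_{\cX}=\|u\|_{C^{5/4}_\tau(X)\cap C^{1/4}_\tau(X_1)}+\|\psi u\|_{C^{5/2,5/4}},\qquad
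  \|F\|_{\cY}=\|F\|_{C^{1/4}_\tau(X)}+\|\psi F\|_{C^{1/2,1/4}},
$$
where the first terms refer to the variables $(y,\tau)$ in $\{y\le Y+2\}$. Let $\chi(y)\in[0,1]$ be
smooth, equal to one near $y_0$, and supported in $\{|y-y_0|<\varsigma\}$. The small number $\varsigma$
is fixed in Lemma \ref{lem.res}. For small $u$, we define $U=\bar U\oplus u$ by
\begin{equation}\label{4.chart}
  U\big(y+\eta(\tau)\chi(y),\tau\big)=\bar U(y,\tau)+\big(g-g(y_0,\tau)\chi,\ f\big),\qquad
  \eta(\tau)=-\frac{g(y_0,\tau)}{\bar\omega'(y_0)},
\end{equation}
with $\rho=0$ inside the free boundary $y_0+\eta(\tau)$. For $y\ge Y-1$, this is just $\bar U+u$. By the
residual of $\bar U\oplus u$ we mean the difference of the two sides of \eqref{2.U}, evaluated at
$y+\eta\chi(y)$.

In both cases, the residual is a smooth map from a neighborhood of $0\in\cX$ to $\cY$. This needs a comment
only near $y_0$ in case (II). There, the first component in \eqref{4.chart} equals $(y-y_0)k$, where
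$k\in C^{1/4}_\tau(C^0)$ is positive and is a bounded affine function of $g$. By Lemma \ref{lem.nem}, each
$\Phi((y-y_0)k)$ is a smooth function of $k$, uniformly in $y$. Moreover,
$\cD(\omega)\omega''=(\cD(\omega)/\omega)\,k\,(y-y_0)\omega''$. Hence, every term of the residual is a product
of smooth functions of quantities lying in the algebra $C^{1/4}_\tau(C^0)$.

On $\R^3\times(-\infty,0)$, we use the weighted norms
$$
  \|u\|_{\cX^\gamma}=\sup_{s>0}s^{-\gamma}\|S_su\|_{\cX},\qquad
  \|F\|_{\cY^\gamma}=\sup_{s>0}s^{2-\gamma}\|S_sF\|_{\cY}.
$$
Let $\cL$ be the derivative at $u=0$ of the residual without reaction terms. It satisfies
$\cL S_s=s^2S_s\cL$. The aim of this section is the following result.

\begin{proposition}\label{prop.inv}
There exists $\gamma\in(0,1)$ such that $\cL:\cX^\gamma\to\cY^\gamma$ has a bounded right inverse
$\mathcal G$.
\end{proposition}

\subsection{The free boundary}

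In this subsection, we assume (II). We insert \eqref{4.chart} into \eqref{2.U}. To first order in $u$, the
change of variables replaces $\pa_\tau$ by $\pa_\tau-\dot\eta\chi\pa_y$ and produces further terms proportional
to $\eta$. The two components of $e^{-2\tau}\cL u$ are therefore
\begin{equation}\label{4.L}
\begin{aligned}
  &g_\tau-e_1\chi g_\tau(y_0)-\cD(\bar\omega)(g''-f'')-bg'+l_1u,\\
  &f_\tau-\Delta_yf-W'(\bar\omega)g_\tau+e_2\chi g_\tau(y_0)+l_0g+l_2u,
\end{aligned}
\end{equation}
where
\begin{align*}
  e_1&=1-\bar\omega'/\bar\omega'(y_0),\qquad
  b=2\cD(\bar\omega)/y+(\bar\omega-V)'-y+\bar\omega',\\
  l_0g&=-y\big(W'(\bar\omega)g'+\chi W''(\bar\omega)\bar\omega'(g-g(y_0))\big).
\end{align*}
The terms containing $W$ are absent for $y<y_0$, and $e_2$ is piecewise continuous and independent of $\chi$.
The operators $l_1$, $l_2$ involve only $g$, $f$, $f'$ and, on the support of $\chi$, the value $g(y_0)$, with
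bounded coefficients. By Lemma \ref{lem.nem}, $\omega W''(\omega)$ is bounded, so that
$\|l_0g\|_\infty\le C\|g'\|_\infty$ with $C$ independent of $\varsigma$. Proposition \ref{prop.prof} gives
$$
  e_1(y_0)=0,\qquad b(y_0)=\bar\omega'(y_0)>0,\qquad
  \frac{\cD(\bar\omega)}{y-y_0}\to(m-1)\bar\omega'(y_0)=:a>0.
$$
We write \eqref{4.L} as $\sM u_\tau-\mathsf Bu$. The operator $\sM$ is invertible on $X$: one determines first
$g_\tau(y_0)$, then $g_\tau$, and then $f_\tau$.

\begin{lemma}\label{lem.res}
If $\varsigma$ is small, then $\sM^{-1}\mathsf B$, with the domain $\{u\in X_1:u(Y+2)=0\}$, satisfies the
assumption of (b).
\end{lemma}

\begin{proof}
We solve $(\zeta\sM-\mathsf B)u=F$ by localization and estimate $u$ in the norm
$|\zeta|\|u\|_X+\|u\|_{X_1}$. We cover $[0,Y+2]$ by $I_0=\{|y-y_0|<2\varsigma\}$ and by finitely many short
intervals which do not meet the support of $\chi$.

On $I_0$, we first solve $\zeta g-a(y-y_0)g''-b(y_0)g'=F_1$ by (c). Then we solve
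$$
  \zeta f-f''=F_2+\zeta W'(\bar\omega)g-\zeta e_2\chi g(y_0)-l_0g,
$$
where the right-hand side is restricted to $I_0$. By \eqref{2.deg} and the explicit formula for
$(\zeta-\pa_y^2)^{-1}$, the norm of $(g,f)$ is at most $C\|F\|_X$, with $C$ independent of $\varsigma$. The
omitted terms of highest order are
$$
  \big(\cD(\bar\omega)-a(y-y_0)\big)g'',\quad(b-b(y_0))g',\quad\zeta e_1\chi g(y_0),\quad\cD(\bar\omega)f''.
$$
On $I_0$, their norms are arbitrarily small multiples of $\|F\|_X$ if $\varsigma$ is small. We now fix
$\varsigma$.

On the other intervals, we freeze the coefficients. To the left of $y_0$, we obtain the scalar operator
$\zeta-\Delta$. To the right, we obtain $\zeta-\sA\pa_y^2$ with a constant matrix, which reduces to scalar
operators by triangularization. These operators obey the required estimate for $\operatorname{Re}\zeta\ge1$. At
$y=Y+2$, we use odd reflection. At $y=0$, we use that $\|f''\|_\infty\lesssim\|\Delta f\|_\infty$ for radial
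functions. The error due to freezing is small if the intervals are short.

We glue these solutions by cut-off functions which are constant on the support of $\chi$. The commutators and the
remaining terms involve only $g$, $f$, $f'$ and, away from $y_0$, also $g'$. By interpolation, they are
$O(|\zeta|^{-1/2})\|F\|_X$. Thus, a Neumann series gives a solution if $\operatorname{Re}\zeta$ is large. The same
estimates, applied to the localized pieces of a given solution, yield the a priori bound and uniqueness.
\end{proof}

\subsection{The forward problem}

We return to both cases. We call $u$ a forward solution to $\cL u=F$ if it vanishes for all sufficiently negative
$t$ and if the norm $\cX$, taken over any strip $\R^3\times[t_1,t_2]$ with $t_2<0$, is finite.

\begin{lemma}\label{lem.fwd}
There exists $N$ such that for every $F\in\cY^0$ supported in $\{\frac12\le d\le4\}$, there is a unique forward
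solution $u=GF$, and
$$
  \|S_su\|_{\cX}\lesssim\max\{1,s^{-N}\}\|F\|_{\cY^0}\quad\mbox{for all }s>0.
$$
\end{lemma}

\begin{proof}
We may assume that $\|F\|_{\cY^0}=1$.

{\em Step 1: Solvability for $t<0$.} Consider a short interval in $[-4,-\frac14]$ and a right-hand side $F_0$ that
vanishes at its initial time. In case (I), (a) applies directly. In case (II), we solve with the right-hand side
$(1-\psi)F_0$ on $\{y\le Y+2\}$ by Lemma \ref{lem.res} and (b). We solve with the right-hand side $\psi F_0$ on
$\R^3$ by (a), after modifying the coefficients for $y\le Y-1$ to make them nondegenerate. We multiply the two
solutions by cut-off functions which equal one for $y\le Y+1$ and $y\ge Y$, respectively, and add them. The first
summand, multiplied by $\psi$, lies in $C^{5/2,5/4}$ by (a). The error consists of first-order commutators supported
in $\{Y-1\le y\le Y+2\}$. By interpolation, its norm is small on short intervals, and a Neumann series gives a
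solution. Uniqueness follows by applying the same estimates to $(1-\psi)u$ and $\psi u$.

Using cut-off functions in time, we pass from one short interval to the next, and by scaling we reach all $t<0$. The
norm of $S_su$ on $\R^3\times[-4,-1]$ increases at most by a fixed factor and a fixed summand when $s$ is halved.
Hence, it is $O(s^{-N_0})$ for $s\le1$ and some $N_0$. This proves the claim in the region $y\le Y+2$.

{\em Step 2: The region $y\ge Y$.} The function $w=\psi u$ solves
$$
  \pa_tw=\sA\Delta w+b_1\cdot\na w+b_0w+\tilde F,\qquad|\na\sA|+|b_1|\lesssim1/d,\quad|b_0|\lesssim1/d^2.
$$
Here, $\tilde F$ is the sum of a bounded function with compact support and of a function which is supported in
$\{Y\le y\le Y+1\}$ and is bounded by a fixed negative power of $|t|$. By the Gaussian bounds,
$w(t)\in H^1(\R^3)$ for $t<0$. For $k\ge1$, let
$$
  \varpi=(k^{-2}|x|^2-t)^{1/2},\qquad\phi=\min\{\varpi,1\}^k.
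$$
Then $\varpi\lesssim d$ and $|\na\phi|\le\phi/\varpi$. Moreover, $\pa_t\phi^2=-k\phi^2/\varpi^2$ on $\{\varpi<1\}$.
Testing with $\phi^2\sS w$ and using Young's inequality, we find that
$$
  \frac{d}{dt}\int\phi^2w\cdot\sS w\,dx+k\int_{\{\varpi<1\}}\frac{\phi^2}{\varpi^2}\,w\cdot\sS w\,dx
  \le C\int\frac{\phi^2}{\varpi^2}|w|^2dx+C\int\phi^2\varpi^2|\tilde F|^2dx,
$$
with $C$ independent of $k$. For large $k$, the last term is integrable up to $t=0$, and the part of the first term on
the right-hand side over $\{\varpi<1\}$ is absorbed. Gronwall's lemma gives
$\iint\phi^2\varpi^{-2}|w|^2dxdt\lesssim1$. The interior Schauder estimate for $S_sw$, together with Step 1, completes
the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop.inv}}

{\em Step 1: A compact operator.} Let $H$ be the Banach space of solutions to $\cL u=0$ in $\{d<1\}$ with the norm
$\sup_{s\le1/2}s^N\|S_su\|_{\cX}$. Let $\mathcal Su$ be the restriction of $S_{1/4}u$ to $\{d<1\}$. We choose a smooth
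function $\xi$ of $d$ with $\xi=1$ for $d\le\frac12$ and $\xi=0$ for $d\ge\frac34$. By uniqueness,
$\xi u=G[\cL,\xi]u$ for $u\in H$. The commutator is supported in $\{\frac12\le d\le\frac34\}$. It is of first order, and
of order zero for $y\le Y+2$, where $\xi$ depends only on $t$. By the Arzel\`a-Ascoli theorem and interpolation, it is
compact from $H$ to $\cY^0$. Lemma \ref{lem.fwd} now shows that $\mathcal S:H\to H$ is compact.

We choose $\gamma\in(0,1)$ such that no eigenvalue of $\mathcal S$ has modulus $4^{-\gamma}$. Then $H=H_-\oplus H_+$ with
invariant subspaces, $\dim H_-<\infty$, and there are $0<\gamma_-<\gamma<\gamma_+$ such that
$$
  \|\mathcal S^k|_{H_+}\|\lesssim4^{-k\gamma_+},\qquad\|(\mathcal S|_{H_-})^{-k}\|\lesssim4^{k\gamma_-},\qquad k\ge0.
$$
Every $u\in H_-$ extends to a solution on $\R^3\times(-\infty,0)$, which is given by $S_{4^{-k}}\mathcal S^{-k}u$ on
$\{d<4^k\}$. The extension satisfies $\|S_su\|_{\cX}\lesssim s^{\gamma_-}\|u\|_H$ for $s\ge\frac12$.

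{\em Step 2: Summation over the scales.} If $F$ is supported in $\{1\le d\le4\}$, the restriction of $GF$ to $\{d<1\}$
belongs to $H$. We subtract from $GF$ the extension of its component in $H_-$ and call the result $\tilde GF$. Then
$$
  \cL\tilde GF=F,\qquad\|S_s\tilde GF\|_{\cX}\lesssim\min\{s^{\gamma_-},s^{\gamma_+}\}\|F\|_{\cY^0}.
$$
For $F\in\cY^\gamma$, a dyadic partition of unity in $d$ gives $F=\sum_{k\in\mathbb Z}F_k$, where $F_k$ is supported in
$\{2^k\le d\le2^{k+2}\}$. We set
$$
  \mathcal GF=\sum_{k\in\mathbb Z}S_{2^{-k}}\tilde G(4^kS_{2^k}F_k).
$$
Then $\cL\mathcal GF=F$ and
$$
  \|S_s\mathcal GF\|_{\cX}\lesssim\sum_{k\in\mathbb Z}2^{k\gamma}
  \min\{(2^{-k}s)^{\gamma_-},(2^{-k}s)^{\gamma_+}\}\|F\|_{\cY^\gamma}\lesssim s^\gamma\|F\|_{\cY^\gamma}.
$$
The proposition is proved. \qed


\section{Blow up in bounded domains}\label{sec.blow}

We are now able to prove Theorems \ref{thm.I} and \ref{thm.II}. We solve \eqref{2.U} in $\Omega\times(-T,0)$ with
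homogeneous Neumann conditions, without prescribing initial data. Let $\cX_T^\gamma$ and $\cY_T^\gamma$ be defined as
before, with all shells intersected with this cylinder and with $\na u\cdot\nu=0$ on $\pa\Omega$ for $u\in\cX^\gamma_T$.
Let $\varphi$ be a smooth radial cut-off function, equal to one for $|x|\le\frac12$ and to zero for $|x|\ge1$, and let
$\varphi_s=\varphi(\cdot/s)$. We fix $s_0>0$ with $B_{2s_0}\subset\Omega$ and a constant density $\rho_b>0$. The numbers
$s_0\gg s_1\gg s_2\gg\sqrt T$ are chosen in this order. In particular, the cut-off functions below vary only in the region
$y\ge Y+2$.

{\em Step 1: An approximate solution.} Let $U_0=\varphi_{s_0}\bar U+(1-\varphi_{s_0})(\omega(\rho_b),0)$. In $B_{s_0/2}$, the
residual of $U_0$ consists of the reaction terms, which are $O(1+|\log d|)$. For $x\ne0$, it is smooth up to $t=0$. The matrix
multiplying $\pa_tU$ in \eqref{2.U} is invertible. Hence, there is a smooth function $\Theta(x)$, $x\neq0$, such that the
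residual of $U_0+t\Theta$ vanishes at $t=0$. It is constant near $\pa\Omega$ and satisfies
$|\na^k\Theta|\lesssim|x|^{-k}(1+|\log|x||)$. We set
$$
  U_1=U_0+t(1-\varphi_{s_2})\Theta
$$
and denote by $\mathcal F(u)$ the residual of $U_1\oplus u$, which is defined as in \eqref{4.chart}. Considering separately the
regions $d\lesssim s_2$ and $|x|\ge s_2$, we obtain
\begin{equation}\label{5.res}
  \|\mathcal F(0)\|_{\cY^\gamma_T}\le Cs_2^{2-\gamma}|\log s_2|+C(s_2)T^{3/4}.
\end{equation}
Let $\cL_1=\mathcal F'(0)$. In $B_{s_0/2}$, the operators $\cL_1$ and $\cL$ differ by the linearized reaction terms and by the
effect of $U_1-\bar U=O(d^2|\log d|)$. Therefore,
\begin{equation}\label{5.diff}
  \|(\cL_1-\cL)(\varphi_{s_1}u)\|_{\cY^\gamma_T}\le Cs_1^2|\log s_1|\,\|u\|_{\cX^\gamma}.
\end{equation}

{\em Step 2: A right inverse of $\cL_1$.} Let $F\in\cY^\gamma_T$. We extend $\varphi_{s_0}F$ to a function
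$\tilde F\in\cY^\gamma$, with a bound independent of $T$, as follows. For $t<-T$, we continue $\psi\varphi_{s_0}F$ constantly at
fixed $x$ and cut it off at $-t-T\sim d(x,-T)^2$. We continue $(1-\psi)F$ constantly at fixed $y$ and cut it off at $t=-2T$. Let
$$
  u_1=\varphi_{s_1}\mathcal G\tilde F.
$$
Then $F-\cL u_1$ vanishes for $|x|\le s_1/2$. Let $u_2$ be the solution to the Neumann problem $\cL_1u_2=F-\cL u_1$,
$u_2(\cdot,-T)=0$, given by (a), where the coefficients are modified for $|x|\le s_1/4$ to make them smooth and nondegenerate.
The function $u=u_1+(1-\varphi_{s_1/2})u_2$ satisfies $\|u\|_{\cX_T^\gamma}\le C(s_1)\|F\|_{\cY_T^\gamma}$ and
$$
  \cL_1u=F+(\cL_1-\cL)u_1-[\cL_1,\varphi_{s_1/2}]u_2.
$$
Since $u_2$ vanishes initially, the norm of the commutator is at most $C(s_1)T^{1/4}\|F\|_{\cY_T^\gamma}$. We fix $s_1$ by means of
\eqref{5.diff}. For small $T$, the two error terms then have total norm at most $\frac12\|F\|_{\cY^\gamma_T}$. Hence, $\cL_1$ has a
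right inverse $\mathcal G_1$ whose norm is bounded independently of $s_2$ and $T$.

{\em Step 3: The nonlinear problem.} We write $\mathcal F(u)=\mathcal F(0)+\cL_1u+\mathcal N(u)$. The smoothness of the residual on
each rescaled shell and the inequality $d^{2\gamma}\lesssim d^\gamma$ in $\Omega\times(-T,0)$ imply that
$$
  \|\mathcal N(u)-\mathcal N(\tilde u)\|_{\cY_T^\gamma}
  \le C\big(\|u\|_{\cX_T^\gamma}+\|\tilde u\|_{\cX_T^\gamma}\big)\|u-\tilde u\|_{\cX_T^\gamma}
$$
for small $u$ and $\tilde u$, with $C$ independent of $s_2$ and $T$. By \eqref{5.res}, we can choose $s_2$ and then $T$ such that
$u\mapsto-\mathcal G_1(\mathcal F(0)+\mathcal N(u))$ is a contraction on an arbitrarily small ball in $\cX^\gamma_T$. Its fixed point
gives a solution $U=U_1\oplus u$ to \eqref{2.U} with $\na U\cdot\nu=0$ on $\pa\Omega$.

{\em Step 4: Properties of the solution.} We have $|u|\lesssim d^\gamma$ and, in case (II), $|\eta|\lesssim|t|^{\gamma/2}$. Since $R$ is
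uniformly continuous and $V(y)=-\lambda\log(1+y)+O(1)$, it follows that
$$
  \rho=R(y)+o(1),\qquad c=v-\rho^n=-\lambda\log d+O(1)\quad\mbox{as }d\to0.
$$
In the original variables, this is \eqref{1.asy}, with rescaled $R$ and $\lambda$. The function $c$ is bounded from below, and adding a
multiple of $e^{-t}$ to $c$ leaves \eqref{2.sys} invariant. Thus, we can make $c$ positive. The density is at most
$\max\{\sup R,\rho_b\}+1$ in $B_{s_0}$ and at most $2\rho_b$ outside. Hence, the mass is as small as we wish if $s_0$ and $\rho_b$ are small.
We take $t=-T/2$ as the initial time.

In case (I), $\rho$ is bounded away from zero, and the solution is smooth in $\overline\Omega\times(-T,0)$ by Schauder theory. Positive
classical solutions are unique \cite{Ama93}. This proves Theorem \ref{thm.I}.

In case (II), the first equation in \eqref{2.U} is equivalent to $\pa_t\rho=\diver(\rho\na(\omega-v))$ in $\{\rho>0\}$. Both $\rho$ and
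$\rho\na(\omega-v)$ tend to zero at the free boundary $|x|=(y_0+\eta)\sqrt{-2t}$, which is of class $C^1$. Therefore, this equation holds in
the weak sense in $\Omega$. The functions $\omega$, $\rho^{m-1}$, $\rho^n$, and $c$ are locally Lipschitz continuous for $t<0$, and $\na v$ is
continuous across the free boundary. Thus, the second equation holds weakly as well. Finally, $\rho$ is bounded,
$|c|\lesssim1+|\log d|$, and
$$
  |\na\rho^m|+|\na\rho^n|+|\na c|\lesssim1/d\in L^2(\Omega\times(-T,0)).
$$
So $(\rho,c)$ belongs to the class of weak solutions of \cite{CHJ12} up to $t=0$ and converges in $L^n(\Omega)\times L^2(\Omega)$ as $t\to0$.
Since \eqref{1.adm} holds, \cite[Theorem 1]{CHJ12} continues it to a global weak solution. This proves Theorem \ref{thm.II}. \qed


\end{document}
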